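# Core decompositions beyond surfaces: graph minors and a sharp dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Thuswaldner, Yao and Zhang proved that every compact subset of a closed surface has a finest monotone decomposition with Peano quotient. We determine all locally compact, locally 2-connected, separable metric spaces with this property: they are those that are locally planar at all but countably many points. We also determine all polyhedra with this property: they are those that contain no three-page book. The existence results follow from a general criterion in terms of graph minors, which also covers all Suslinian compacta. Finally, we prove that branched coverings of closed surfaces map atoms onto atoms, where only an inclusion was known.

## 1. Introduction

A *compactum* is a nonempty compact metric space, and a *continuum* is a connected compactum. A *Peano compactum* is a compactum whose components are locally connected and which, for each $\varepsilon>0$, has only finitely many components of diameter greater than $\varepsilon$.

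A *monotone map* is a continuous surjection with connected fibres. A *Peano map* is a monotone map from a compactum onto a Peano compactum, and its fibres form a *Peano decomposition*. If one Peano decomposition of $K$ refines all the others, it is called the *core decomposition* of $K$. Its elements are the *atoms* of $K$.

### Previous results

Extending work of Blokh, Curry and Oversteegen [2, 3], Loridant, Luo and Yang [4, Theorem 7] proved that every plane compactum has a core decomposition. They found a continuum in $\mathbb R^3$ without one, and asked under what conditions a nonplanar compactum has one [4, §7].

The strongest existence theorem I know of is due to Luo, Thuswaldner, Yao and Zhang [5, Theorem 2.3]: every compactum in a closed surface has a core decomposition.

Luo, Yang and Yao [6] proved that a branched covering $h$ of the sphere maps each atom of $h^{-1}(K)$ onto an atom of $K$. For general closed surfaces, [5, Theorem 2.5] gives "onto" for unbranched coverings, but only "into" for branched coverings.

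### New results

The following definition is an intrinsic substitute for the Schönflies relation of [4, 5]. Convergence of compact sets is always in the Hausdorff metric.

A continuum $C\subset K$ is a *Schönflies continuum* of $K$ if there are a closed neighbourhood $F$ of $C$ in $K$ and continua $C_n\to C$ lying in pairwise different components of $F$. Let $\mathcal S_K$ be the set of classes of the smallest closed equivalence relation on $K$ under which each Schönflies continuum lies in one class.

Let $\mathsf K_t$ denote the complete graph on $t$ vertices. A *finite graph in $X$* is a subspace homeomorphic to a finite graph. An open subset of $X$ is *rich* if, for every $t$, it contains a finite graph with a $\mathsf K_t$ minor. A compact subset of $X$ is *rich* if all its open neighbourhoods in $X$ are rich.

**Theorem A.** *Let $K$ be a compactum in a locally arcwise connected metric space $X$. Suppose that every family of pairwise disjoint, nondegenerate, rich subcontinua of $K$ is countable. Then the core decomposition of $K$ exists and equals $\mathcal S_K$.*

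A closed surface has no rich subsets, because the Euler genus of $\mathsf K_t$ tends to infinity. So Theorem A contains the existence theorems of [4] and [5]. It applies in the same way whenever $X$ excludes some finite graph as a minor. Taking $X$ to be the Hilbert cube, it also applies to every *Suslinian* compactum, meaning one with no uncountable family of disjoint nondegenerate subcontinua.

A space is *locally 2-connected* if each point $x$ has arbitrarily small connected open neighbourhoods $V$ such that $V\setminus\{x\}$ is nonempty and connected. Equivalently, it is locally connected and has no isolated points or local cut points. Let $N(X)$ be the closed set of points of $X$ having no neighbourhood that embeds in the plane.

**Theorem B.** *Let $X$ be a locally compact, locally 2-connected, separable metric space.*

1. *If $N(X)$ is countable, then every compactum $K\subset X$ has a core decomposition, namely $\mathcal S_K$.*
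2. *If $N(X)$ is uncountable, then $X$ contains a continuum with no core decomposition. In fact, every compactum is a monotone image of a compact subset of $X$.*

The *three-page book* is the product of a simple triod and an interval.

**Corollary C.**

1. *All compacta in a locally finite polyhedron have core decompositions if and only if the polyhedron contains no three-page book. This holds if and only if its dimension is at most 2 and each edge lies in at most two triangles.*
2. *All compacta in the end compactification of a connected surface without boundary have core decompositions if and only if the surface has only countably many nonplanar ends.*

In particular, the failure known in dimension three already occurs in three triangles with a common edge.

**Theorem D.** *Let $h:K'\to K$ be a finite-to-one open continuous surjection of compacta. Suppose that $\mathcal S_{K'}$ is the core decomposition of $K'$. Then $\mathcal S_K$ is the core decomposition of $K$, and $h$ maps every atom of $K'$ onto an atom of $K$.*

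*In particular, if $h:S_1\to S_2$ is a branched covering of closed surfaces and $K\subset S_2$ is a compactum, then every atom of $h^{-1}(K)$ is mapped onto an atom of $K$.*

### Tools

A *region* is a nonempty connected open set. Regions in a locally compact, locally connected metric space are arcwise connected. We write $D(y,r)$ for a closed ball. We use the following standard facts about compacta; see [8].

- Every sequence of subcontinua has a subsequence converging to a continuum.
- (Boundary bumping.) If $F$ is a proper closed subset of a continuum $A$, then each component of $F$ meets the boundary of $F$ in $A$.
- Preimages of continua under monotone maps are continua.
- The components of the classes of a closed equivalence relation are the classes of another closed equivalence relation. Hence each continuous map factors as a monotone map followed by a *light* map, that is, one with totally disconnected fibres.
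- Under an open continuous surjection, each component of the preimage of a continuum maps onto that continuum.

We also use Menger's theorem for finite graphs and basic facts about graphs on surfaces [7]. Theorem B(2) uses the following result.

**Thomassen's theorem [11].** *A locally 2-connected continuum either contains an infinite complete graph or is homeomorphic to a subset of a closed surface.*

## 2. The decomposition $\mathcal S_K$

**Lemma 2.1.** *For a compactum $P$ the following are equivalent.*

1. *$P$ is a Peano compactum.*
2. *Whenever continua $C_n\subset P$ converge to a nondegenerate continuum, $y_n\in C_n$, $y_n\to y$, and $F$ is a closed neighbourhood of $y$, the points $y_n$ and $y$ lie in the same component of $F$ for all large $n$.*
3. *$P$ has no nondegenerate Schönflies continuum.*

*Proof.* (1)⇒(2). The diameters of the $C_n$ are eventually bounded below, so the $C_n$ lie in finitely many components of $P$. Hence they eventually lie in the component $Q$ of $y$. Since $Q$ is locally connected, $y$ has a connected neighbourhood in $Q$ contained in $F$.

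(2)⇒(3) is immediate.

(3)⇒(1). If infinitely many components had diameter greater than some $\varepsilon>0$, a limit of such components would be a nondegenerate Schönflies continuum, with $F=P$.

Suppose that a component $Q$ is not locally connected. Then there are $y\in Q$, $r>0$ and $y_n\to y$ in $Q$ such that no $y_n$ lies in the component of $y$ in $F=D(y,2r)$. In particular $Q\not\subset F$. Since components are closed, we may pass to a subsequence so that the $y_n$ lie in $D(y,r)$ and in pairwise different components of $F$.

By boundary bumping, the component of $y_n$ in $Q\cap D(y,r)$ contains a point at distance $r$ from $y$. A subsequential limit of these components is a nondegenerate Schönflies continuum. ∎

**Lemma 2.2.** *For every compactum $K$, $\mathcal S_K$ is a Peano decomposition.*

*Proof.* The components of the elements of $\mathcal S_K$ define a closed equivalence relation, and each Schönflies continuum lies in one of its classes. By minimality, the elements of $\mathcal S_K$ are connected. So the quotient map $\pi:K\to P$ is monotone.

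Let $C=\lim C_n$ be a Schönflies continuum of $P$, with neighbourhood $F$. The continua $\pi^{-1}(C_n)$ lie in pairwise different components of $\pi^{-1}(F)$. A subsequence converges to a continuum $\widetilde C$ with $\pi(\widetilde C)=C$, and $\pi^{-1}(F)$ is a neighbourhood of $\widetilde C$. Thus $\widetilde C$ is a Schönflies continuum of $K$, so $C$ is a point. Apply Lemma 2.1. ∎

Consequently, $\mathcal S_K$ is the core decomposition if and only if every Peano map on $K$ is constant on every Schönflies continuum.

## 3. Proof of Theorem A

A *model* of a finite simple graph $G$ in $X$ consists of

- pairwise disjoint nonempty connected sets $B_v$, one for each vertex $v$, and
- pairwise disjoint connected sets $L_e$, one for each edge $e$,

such that $L_e$ meets $B_v$ if and only if $v$ is an end of $e$. The model is *compact* or *open* if all its sets are.

**Lemma 3.1.** *For an open set $U$ in a locally arcwise connected metric space, the following are equivalent: $U$ contains a compact model of $G$; $U$ contains an open model of $G$; $U$ contains a finite graph with a $G$ minor.*

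*Proof.* Sufficiently small regions around the sets of a compact model form an open model.

Given an open model, choose for each edge $e=vw$ an arc in $L_e$ from a point of $B_v$ to a point of $B_w$. In each $B_v$ choose a finite tree containing the chosen points. Shorten each arc so that it joins its two trees and meets them only in its endpoints. The union of the trees and arcs is a finite graph with a $G$ minor.

Finally, a $G$ minor consists of disjoint connected subgraphs, called branch sets, and edges joining them. Let $L_e$ be the closed middle third of the edge representing $e$, and add the outer thirds to the respective branch sets. This gives a compact model. ∎

**Proposition 3.2.** *Let $K$ be a compactum in a locally arcwise connected metric space $X$. Let $f:K\to P$ be a Peano map that is nonconstant on a Schönflies continuum $C$. Then $f^{-1}(y)$ is a nondegenerate rich continuum for every $y\in f(C)$.*

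*Proof.* Take $F$ and $C_n\to C$ as in the definition, and let $F_n$ be the component of $F$ containing $C_n$. After discarding at most one index, no $F_n$ meets $C$. Fix an open neighbourhood $U$ of $f^{-1}(y)$ in $X$ and an integer $t\ge1$. We construct a compact model of the complete bipartite graph $\mathsf K_{t,t}$ in $U$.

*Step 1: shortening $C$.* Choose $r>0$ with
$$f^{-1}(D(y,2r))\subset U,\qquad f(C)\not\subset D(y,r).$$
Choose $x\in C\cap f^{-1}(y)$ and $x_n\in C_n$ with $x_n\to x$. For large $n$, replace $C_n$ by the component of $x_n$ in $C_n\cap f^{-1}(D(y,r))$. By boundary bumping, its image contains a point at distance $r$ from $y$.

Pass to a convergent subsequence and replace $C$ by the limit, which is a subcontinuum of the old $C$. Now $f(C)$ is still nondegenerate, and $f(C)$ and all $f(C_n)$ lie in $D(y,r)$.

*Step 2: continua crossing the $C_n$.* Choose distinct points $y_1,\dots,y_t\in f(C)$ and disjoint closed balls around them inside $D(y,2r)$. Let $Q_i$ be the component of $y_i$ in its ball, and put $A_i=f^{-1}(Q_i)$.

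The $A_i$ are disjoint continua in $U$, each meeting $C$. By Lemma 2.1(2), applied to $f(C_n)\to f(C)$, each $A_i$ meets $C_n$ for all large $n$. Since $C$ and $C_n$ lie in different components of $F$,
$$A_i\not\subset F. \tag{1}$$

*Step 3: the model.* Choose $\delta>0$ with
$$F^*=\{z\in K:d(z,C)\le2\delta\}\subset F.$$
Consider only $n$ so large that $C_n$ lies within $\delta$ of $C$ and meets every $A_i$. Let $L_{i,n}$ be a component of $A_i\cap F^*$ that meets $C_n$. Then
$$L_{i,n}\subset A_i\cap F_n. \tag{2}$$
By (1) and boundary bumping, $L_{i,n}$ contains a point $z_{i,n}$ at distance $2\delta$ from $C$. Pass to a subsequence so that $z_{i,n}\to z_i\in A_i$ for each $i$.

Choose disjoint regions $V_i$ of $X$ with $z_i\in V_i\subset U$, of diameter less than $\delta$, and with $V_i\cap A_j=\varnothing$ for $j\ne i$. They miss all the $C_n$. Fix $t$ indices $n$ for which $z_{i,n}\in V_i$ for every $i$. Let $H_i\subset V_i$ be a continuum containing these $t$ points $z_{i,n}$.

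The $2t$ continua $C_n$ and $H_i$ are pairwise disjoint. By (2), the $L_{i,n}$ are pairwise disjoint, and among those $2t$ continua $L_{i,n}$ meets exactly $C_n$ and $H_i$. This is a compact model of $\mathsf K_{t,t}$ in $U$. Since $\mathsf K_t$ is a minor of $\mathsf K_{t,t}$, Lemma 3.1 shows that $f^{-1}(y)$ is rich.

Finally, (1) shows that $U\cap K\not\subset F$ for every neighbourhood $U$ of $f^{-1}(y)$. So $f^{-1}(y)$ is not contained in the interior of $F$ in $K$. It contains the point $x$ of that interior, and hence is nondegenerate. ∎

*Proof of Theorem A.* If a Peano map $f$ were nonconstant on a Schönflies continuum $C$, then $f(C)$ would be uncountable. By Proposition 3.2, the fibres over $f(C)$ would contradict the hypothesis. Now apply Lemma 2.2 and the remark following it. ∎

## 4. Proof of Theorem D

Write $[x]$ for the element of $\mathcal S_{K'}$ or $\mathcal S_K$ containing $x$.

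**Step 1: $[h(x)]\subset h([x])$ for every $x\in K'$.** We use the idea of comparing saturated fibres from [6, Lemma 3.5] and [5, §5].

Let $\pi$ be the quotient map of $\mathcal S_{K'}$, and put $\Phi(y)=\pi(h^{-1}(y))$. Since $h$ is open and closed, $\Phi$ is continuous in the Hausdorff metric.

Let $C=\lim C_n$ be a Schönflies continuum of $K$, with neighbourhood $F$. Let $y,y'\in C$ and $u\in h^{-1}(y)$. By openness there are $u_n\in h^{-1}(C_n)$ with $u_n\to u$. The component of $u_n$ in $h^{-1}(C_n)$ maps onto $C_n$, and these components lie in pairwise different components of $h^{-1}(F)$.

A subsequential limit is therefore a Schönflies continuum of $K'$ that contains $u$ and maps onto $C$. Hence $\pi(u)\in\Phi(y')$. By symmetry, $\Phi(y)=\Phi(y')$.

Equality of $\Phi$-values is a closed equivalence relation, so $\Phi$ is constant on each element of $\mathcal S_K$. If $y'\in[h(x)]$, then $\pi(x)\in\Phi(h(x))=\Phi(y')$. This says that $y'\in h([x])$.

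**Step 2: pulling back a Peano map.** Let $f:K\to P$ be a Peano map. Factor $f\circ h=\ell\circ m$, with $m:K'\to P'$ monotone and $\ell:P'\to P$ light. We claim that $P'$ is a Peano compactum.

If $Q\subset P$ is a continuum, every component of $h^{-1}(f^{-1}(Q))$ maps onto the continuum $f^{-1}(Q)$. Since $h$ is finite-to-one, there are finitely many such components. Hence $\ell^{-1}(Q)$ has finitely many components.

We verify Lemma 2.1(2) for $P'$. Let continua $C_n\subset P'$ converge to a nondegenerate continuum $C$. Let $u_n\in C_n$ tend to $u$, and let $F$ be a closed neighbourhood of $u$.

As $r\downarrow0$, the components of $u$ in $\ell^{-1}(D(\ell(u),r))$ decrease to a continuum in a fibre of $\ell$, hence to $\{u\}$. Fix $r$ for which this component lies in $F$. Let $Q$ be the component of $\ell(u)$ in $D(\ell(u),r)$.

Since $\ell$ is light, $\ell(C)$ is nondegenerate. Lemma 2.1(2) for $P$ gives $u_n\in\ell^{-1}(Q)$ for large $n$. This compact set has finitely many components, so $u_n$ eventually lies in the component of $u$. That component is contained in $F$, proving the claim.

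**Step 3.** Since $\mathcal S_{K'}$ is the core decomposition, $m$ is constant on $[x]$. Together with Step 1, this gives
$$[h(x)]\subset h([x])\subset f^{-1}\big(f(h(x))\big)$$
for every Peano map $f$ on $K$. Thus $\mathcal S_K$ is the core decomposition of $K$. Taking $f$ to be its quotient map gives $h([x])=[h(x)]$.

A branched covering of closed surfaces restricts to a finite-to-one open surjection $h^{-1}(K)\to K$. Theorem A applies to $h^{-1}(K)$, so the last assertion follows. ∎

## 5. Linking lemmas

In Sections 5 and 6, and in Proposition 7.1, $X$ is as in Theorem B. A region of $X$ is infinite, and remains a region when finitely many points are removed. We allow a single point as a degenerate arc.

The first lemma transfers connectivity from $X$ to finite graphs. Part (c) is a case of the classical topological Menger theorem.

**Lemma 5.1.** *Let $\Gamma_0$ be a finite graph in $X$.*

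*(a) Let $\gamma$ be an arc with endpoints in $\Gamma_0$, and let $V$ be an open neighbourhood of $\gamma$. By adding finitely many subarcs of $\gamma$ to $\Gamma_0$, one obtains a finite graph $\Gamma$ such that the endpoints of $\gamma$ are joined by a path in $\Gamma\cap V$.*

*(b) Let $Y\subset X$ and $k\ge0$, and let $(A_j,A_j')$ be finitely many pairs of subsets of $\Gamma_0$. Suppose that, for each $j$ and each set $T$ of at most $k$ points, an arc in $Y\setminus T$ joins $A_j$ to $A_j'$. By adding finitely many arcs contained in $Y$ to $\Gamma_0$, one obtains a finite graph $\Gamma$ such that, for all such $j$ and $T$, a path in $\Gamma\setminus T$ joins $A_j$ to $A_j'$.*

*(c) If a region $W$ meets two disjoint open sets $O$ and $O'$, then $W$ contains arbitrarily many disjoint arcs from $O$ to $O'$.*

*Proof.* (a) Choose $\varepsilon>0$ such that $V$ contains the $\varepsilon$-neighbourhood of $\gamma$. Choose $\delta>0$ such that points of $\Gamma_0$ at distance less than $\delta$ are joined in $\Gamma_0$ by a path of diameter less than $\varepsilon$. Add to $\Gamma_0$ the closures of the finitely many components of $\gamma\setminus\Gamma_0$ of diameter at least $\delta$. The result $\Gamma$ is a finite graph.

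The points of $\gamma\cap\Gamma_0$ that can be reached in $\Gamma\cap V$ from the first endpoint form an open and closed subset of $\gamma\cap\Gamma_0$. Let $p$ be its last point along $\gamma$. If $p$ were not the other endpoint, it would be the initial point of a component of $\gamma\setminus\Gamma_0$. That component was either added or has diameter less than $\delta$. In both cases its final point can be reached, a contradiction.

(b) Regard $X$ as a subspace of the Hilbert cube $\mathbb H$, and fix $j$. Consider all pairs $(\gamma,V)$, where $\gamma\subset Y$ is an arc from $A_j$ to $A_j'$ and $V$ is an open neighbourhood of $\gamma$ in $\mathbb H$. By hypothesis, the open sets $(\mathbb H\setminus\overline V)^k$ cover $\mathbb H^k$. Take a finite subcover and apply (a) successively to its pairs. Do this for each $j$.

(c) Choose $m$-point sets $A\subset W\cap O$ and $A'\subset W\cap O'$. Apply (b) with $\Gamma_0=A\cup A'$, $Y=W$ and $k=m-1$. Menger's theorem in the resulting finite graph gives $m$ disjoint arcs. ∎

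The next lemma is a version of a result of Robertson and Seymour [10, §5]. We include their argument in the form we need.

A *separation* of a finite graph $G$ is a pair $(A,A')$ with $A\cup A'=V(G)$ and no edge between $A\setminus A'$ and $A'\setminus A$. Its *order* is $|A\cap A'|$.

**Lemma 5.2.** *Let $Z\subset V(G)$ have $z\ge1$ elements, and let $B_1,\dots,B_{2z}$ be disjoint nonempty vertex sets. Call a separation $(A,A')$ cutting if $Z\subset A$ and $A$ misses some $B_i$. Suppose that:*

1. *each $B_i$ is connected, or all its components meet $Z$;*
2. *any two of the $B_i$ are adjacent, or both meet $Z$;*
3. *no cutting separation has order less than $z$.*

*Then $G$ has a $\mathsf K_z$ minor in which each branch set contains one vertex of $Z$.*

*Proof.* Use induction on $|V(G)|$.

*Case 1: there is a cutting separation $(A,A')$ of order $z$ with $A'\ne V(G)$.* Put $Z'=A\cap A'$. By (3) and Menger's theorem, $G[A]$ contains $z$ disjoint paths from $Z$ to $Z'$.

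Some $B_i$ lies in $A'\setminus A$, so by (2) every $B_j$ meets $A'$. If $B_j$ meets $A$, then every component of $B_j\cap A'$ meets $Z'$. If it does not, then $B_j$ is connected and adjacent in $G[A']$ to all the other sets. So (1) and (2) hold for $G[A']$, $Z'$ and the sets $B_j\cap A'$.

Condition (3) holds too, since a cutting separation $(S,S')$ of $G[A']$ gives the cutting separation $(A\cup S,S')$ of $G$, of the same order. Apply induction to $G[A']$ and extend the branch sets along the $z$ paths.

*Case 2: Case 1 fails, and some $B_j$ contains an edge $e$ whose ends are not both in $Z$.* Contract $e$. Conditions (1) and (2) persist. If (3) failed, $G$ would have a cutting separation $(A,A')$ of order $z$ with both ends of $e$ in $A\cap A'$. Since Case 1 fails, $A'=V(G)$. Then $|A|=z$ and $A=Z$, contrary to the choice of $e$. So induction applies, and we undo the contraction.

*Case 3: neither case applies.* At least $z$ of the $B_j$ miss $Z$, and each of these is a single vertex. Choose $z$ of them. By (2) they form a clique. By (3) and Menger's theorem, there are $z$ disjoint paths from $Z$ to this clique. These paths are the required branch sets. ∎

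**Lemma 5.3.** *Let $O\subset X$ be a rich region. Let $\alpha_1,\dots,\alpha_z$ be disjoint, possibly degenerate arcs meeting $O$, and let $s_i\in\alpha_i$. Then $Y=O\cup\alpha_1\cup\dots\cup\alpha_z$ contains a compact model of $\mathsf K_z$ whose $i$-th vertex set contains $s_i$.*

*Proof.* Take a finite graph in $O$ with a $\mathsf K_{2z}$ minor. After subdividing, we may assume that each branch set $B_j$ contains an edge. Add the points of $Z=\{s_1,\dots,s_z\}$ to this graph.

A set $T$ of fewer than $z$ points misses some $\alpha_i$. Also, $O\setminus T$ is a region meeting this $\alpha_i$ and every $B_j$. Thus $Y\setminus T$ contains an arc from $Z$ to each $B_j$.

By Lemma 5.1(b), the same holds in a finite graph $\Gamma\subset Y$ containing the original one. Subdivide $\Gamma$ so that the $s_i$ are vertices and the $B_j$ are subgraphs. Enlarge the $B_j$ along the subdivided edges joining them, so that they are again pairwise adjacent. Lemma 5.2 now applies. Convert the resulting minor to a compact model as in Lemma 3.1. ∎

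## 6. Richness and local planarity

**Lemma 6.1.** *Every region $U\subset X$ that meets $N(X)$ is rich.*

*Proof.* Let $\widehat U$ be the Freudenthal end compactification of $U$. It is a metrizable continuum in which $U$ is open and dense. Each end has arbitrarily small open neighbourhoods whose intersections with $U$ are connected. Hence each $p\in\widehat U$ has arbitrarily small open neighbourhoods $V$ for which $(V\cap U)\setminus\{p\}$ is connected and dense in $V$. It follows that $\widehat U$ is locally 2-connected.

It also follows that $W\cap U$ is connected for each region $W$ of $\widehat U$. Otherwise the closures of two complementary nonempty open subsets of $W\cap U$ would meet at some $p\in W$. Every sufficiently small neighbourhood of $p$ would then have disconnected intersection with $U$.

Since $U$ meets $N(X)$, the space $\widehat U$ does not embed in a surface. By Thomassen's theorem and Lemma 3.1, it contains an open model of every $\mathsf K_t$. Intersecting the sets of this model with the dense open set $U$ gives an open model in $U$. Apply Lemma 3.1 again. ∎

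The next lemma also follows from Bajguz's theorem [1] that a locally planar Peano continuum embeds in a closed surface. We give a direct proof.

**Lemma 6.2.** *No compact subset of $X\setminus N(X)$ is rich.*

*Proof.* Replace $X$ by $X\setminus N(X)$, and let $M$ be a compact neighbourhood of the given set. It suffices to bound the Euler genus of the connected finite graphs in $M$.

*Step 1: charts agree up to sign.* A *chart* is an embedding of a region of $X$ in the oriented plane. It gives a cyclic order to the legs of each simple triod in its domain. Shortening the legs does not change this order.

Every region contains a simple triod. Indeed, take a nondegenerate arc in it and a subregion that meets the arc but misses its endpoints. This subregion has no cut point, so it is not contained in the arc. Inside the subregion, join a point off the arc to the arc.

We claim that two charts on a region $V$ either agree on all triods or disagree on all triods. First let $\tau,\tau'\subset V$ be disjoint triods with centres $c,c'$. Apply Lemma 5.1(b) with
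$$\Gamma_0=\tau\cup\tau',\qquad Y=V\setminus\{c,c'\},\qquad k=2,$$
and the nine pairs consisting of a leg of $\tau$ and a leg of $\tau'$.

In the resulting graph, $c$ and $c'$ still have degree 3. Any two other points miss a leg of each triod, so they do not separate $c$ from $c'$. By Menger's theorem there are three internally disjoint arcs from $c$ to $c'$, and they start and end along the legs of the triods.

In any plane embedding, three such arcs have opposite cyclic orders at their two ends. So the charts agree on $\tau$ if and only if they agree on $\tau'$. Triods with different centres can be made disjoint by shortening. Triods with a common centre $c$ can be compared with a triod in $V\setminus\{c\}$. This proves the claim.

Two charts $\varphi,\psi$ therefore have a locally constant relative sign $\sigma(\varphi,\psi)\in\{\pm1\}$ on their common domain. On triple overlaps,
$$\sigma(\varphi,\psi)\,\sigma(\psi,\chi)=\sigma(\varphi,\chi).$$

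*Step 2: a surface for each graph.* Let $\Gamma$ be a connected finite graph in $X$. Subdivide it so that the closed star of each vertex $u$ lies in the domain of a chart $\varphi_u$. Give the edges at $u$ the cyclic order determined by $\varphi_u$. Give each edge $uw$ the sign that $\sigma(\varphi_u,\varphi_w)$ takes along it. This signed rotation system defines a cellular embedding of $\Gamma$ in a closed surface $S$; see [7, §3.3].

Switching at a vertex reverses its cyclic order and the signs of its edges, and leaves the embedding unchanged. Given a chart $\varphi$, switch at each vertex $u$ in its domain at which $\sigma(\varphi_u,\varphi)=-1$. By Step 1, all vertices in the domain then have the cyclic order given by $\varphi$, and all edges contained in the domain are positive.

Call a set *small* if it lies in $\varphi^{-1}(\Delta)$ for a chart $\varphi$ and a closed round disc $\Delta$ such that $\varphi^{-1}(\Delta)$ is compact. By local compactness, each point has a small neighbourhood. We claim that

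$$\text{every mod 2 cycle of $\Gamma$ with small support is zero in }H_1(S;\mathbb Z_2). \tag{3}$$

It suffices to treat a small simple closed curve $J$, with chart $\varphi$. Let $I$ be the preimage under $\varphi$ of the bounded component of $\mathbb R^2\setminus\varphi(J)$. Then $I$ is open and $I\cup J$ is compact. So $I$ is open and closed in $X\setminus J$.

After the switches above, we see that $J$ is two-sided in $S$. The edges leaving it on one side enter $I$, and those leaving it on the other side do not. Thus no component of $\Gamma\setminus J$ attaches to both sides. Since the embedding is cellular, $J$ separates $S$. This proves (3).

*Step 3: the genus bound.* By the Lebesgue number lemma, $M$ is covered by regions $R_1,\dots,R_p$ such that $R_i\cup R_j$ is small whenever $R_i\cap R_j\neq\varnothing$.

Let $\Gamma_0\subset M$ be a connected finite graph. Subdivide it so that the closed star of each vertex $u$ lies in some $R_{i(u)}$. For each index $i$ that occurs, choose a vertex $o_i$ with $i(o_i)=i$. By Lemma 5.1(a), enlarge $\Gamma_0$ to a connected finite graph $\Gamma$ containing, for each vertex $u$ of $\Gamma_0$, a path $P_u\subset R_{i(u)}$ from $o_{i(u)}$ to $u$. Embed $\Gamma$ in $S$ as in Step 2.

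For an edge $e=uw$ of $\Gamma_0$, call $\{i(u),i(w)\}$ its *type*, and define the mod 2 chain
$$c_e=P_u+e+P_w.$$
If $e$ and $e'$ have the same type, then $c_e+c_{e'}$ is a cycle with small support. Every cycle $\sum e$ of $\Gamma_0$ equals $\sum c_e$. By (3), such a cycle is zero in $H_1(S;\mathbb Z_2)$ whenever each type occurs in it an even number of times.

There are at most $p^2$ types. So the map $H_1(\Gamma_0;\mathbb Z_2)\to H_1(S;\mathbb Z_2)$ has rank at most $p^2$.

Take a regular neighbourhood of $\Gamma_0$ in $S$ and cap its boundary circles with discs. The Euler genus of the resulting closed surface is the rank of the mod 2 intersection form of that neighbourhood. This form factors through the map just considered. Hence $\Gamma_0$ has Euler genus at most $p^2$, a bound depending only on $M$. ∎

## 7. Proofs of Theorem B and Corollary C

**Proposition 7.1.** *If $N(X)$ is uncountable, then some compact subset of $X$ admits a monotone map onto the Hilbert cube $\mathbb H=[0,1]^{\mathbb N}$.*

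*Proof.* The uncountable closed set $N(X)$ contains a Cantor set $E$. A region meeting $E$ contains infinitely many points of $E$, and is rich by Lemma 6.1.

Divide each of the first $n$ coordinate intervals of $\mathbb H$ into $2^n$ equal closed intervals. This divides $\mathbb H$ into finitely many closed boxes, whose diameters tend to zero as $n\to\infty$. Let $G_n$ be the graph whose vertices are these boxes, two distinct boxes being adjacent if they intersect. Each vertex of $G_{n+1}$ lies in a unique vertex of $G_n$, its *parent*. Adjacent vertices have equal or adjacent parents.

For each $n$ we construct a compact model $(B_v,L_e)$ of $G_n$ in $X$, and regions $U_v$ with compact closure, such that:

- **(a)** each $B_v$ meets $E$;
- **(b)** the *star* $B_v\cup\bigcup_{e\ni v}L_e$ lies in $U_v$;
- **(c)** $\overline{U_v}\cap\overline{U_w}=\varnothing$ whenever the boxes $v,w\in V(G_n)$ are disjoint;
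- **(d)** $U_{v'}\subset U_v$ whenever $v$ is the parent of $v'$.

For $n=0$, take a point of $E$ and a region with compact closure around it.

Suppose stage $n$ is complete. It suffices to construct a compact model of $G_{n+1}$ that satisfies (a) and in which the star of each child of $v$ lies in $U_v$. Stars are continua, and stars of distinct nonadjacent vertices are disjoint. So sufficiently small regions around the stars will satisfy (b)–(d).

*Step 1: thickening.* Thicken the model of $G_n$ to an open model $(O_v,W_e)$ such that the $\overline{O_v}$ are pairwise disjoint and
$$O_v\subset U_v,\qquad W_{vw}\subset U_v\cap U_w.$$
For the children $v'$ of each $v$, choose distinct points $q_{v'}\in E\cap O_v$. Let $Q$ be the finite set of all these points.

*Step 2: edges between children of different parents.* Let $e=vw$ be an edge of $G_n$. By Lemma 5.1(c), choose disjoint arcs in $W_e\setminus Q$ from $O_v$ to $O_w$, one for each edge $e'$ of $G_{n+1}$ joining a child of $v$ to a child of $w$.

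Parametrize one such arc by $\alpha:[0,1]\to X$. The sets $\alpha^{-1}(O_v)$ and $\alpha^{-1}(O_w)$ have positive distance $\rho$. Choose a parameter in each, at distance less than $3\rho/2$, and restrict $\alpha$ to the interval between them.

Divide this interval into three equal closed parts. Any two consecutive parts have total length less than $\rho$. So the image of the third at $v$ meets $O_v$ and misses $O_w$, and symmetrically at $w$. The image of the middle third misses both. Let $L_{e'}$ be the image of the middle third.

Let $Y_v$ be the union of $O_v$ and all the outer thirds at $v$. The sets $Y_v$ are pairwise disjoint, and $Y_v\subset U_v$. The arcs $L_{e'}$ are pairwise disjoint, and each meets $\bigcup_uY_u$ exactly in its two endpoints.

*Step 3: the remaining sets.* For a child $v'$ of $v$, let $Z_{v'}$ consist of $q_{v'}$ and the endpoints in $Y_v$ of the arcs $L_{e'}$ from Step 2 with $v'\in e'$. These sets are pairwise disjoint. Let $Z$ be their union over the children of $v$.

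Apply Lemma 5.3 to $O_v$, the outer thirds at $v$, and the degenerate arcs $\{q_{v'}\}$. We obtain in $Y_v$ a compact model $(\widetilde B_s,\widetilde L_{ss'})$ of the complete graph on $Z$, with $s\in\widetilde B_s$. Put
$$B_{v'}=\bigcup_{s\in Z_{v'}}\widetilde B_s\ \cup\bigcup_{\substack{s,s'\in Z_{v'}\\ s\ne s'}}\widetilde L_{ss'}.$$
For adjacent children $v',v''$ of $v$, put $L_{v'v''}=\widetilde L_{q_{v'}q_{v''}}$.

The $B_{v'}$ are disjoint continua, and $q_{v'}\in B_{v'}\cap E$. Among them, $L_{v'v''}$ meets exactly $B_{v'}$ and $B_{v''}$. It contains no endpoint of an arc $L_{e'}$ from Step 2, so it misses all those arcs. Each arc $L_{e'}$ meets exactly the two vertex sets belonging to the ends of $e'$.

We therefore have a compact model of $G_{n+1}$ satisfying (a). The star of each child of $v$ lies in $Y_v\cup\bigcup_{e\ni v}W_e\subset U_v$. This completes the induction.

*Step 4: the limit.* By (d),
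$$R=\bigcap_{n\ge0}\ \bigcup_{v\in V(G_n)}\overline{U_v}\times v$$
is a decreasing intersection of compact subsets of $X\times\mathbb H$.

If $(x,a),(x,b)\in R$, then by (c), at each level, $a$ and $b$ lie in boxes that intersect. Hence $a=b$. So $R$ is the graph of a function $g$ on a compact subset of $X$. It is continuous because its graph is compact. For $a\in\mathbb H$,
$$g^{-1}(a)=\bigcap_{n\ge0}\ \bigcup_{\substack{v\in V(G_n)\\ a\in v}}\overline{U_v}.$$

The boxes of $G_n$ containing $a$ are pairwise adjacent, so by (b) their regions intersect pairwise. Thus $g^{-1}(a)$ is a decreasing intersection of continua. It is nonempty and connected, so $g$ is a monotone map onto $\mathbb H$. ∎

*Proof of Theorem B.* (1) By Lemma 6.2, every rich continuum meets $N(X)$. So a disjoint family of rich continua is countable, and Theorem A applies.

(2) Every compactum embeds in $\mathbb H$. Restricting the map of Proposition 7.1 to its preimage shows that it is a monotone image of a compact subset of $X$.

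Apply this to the following continuum, taken from [5, §7] and based on [4, Example 7.1]:
$$K_0=\big\{(x_1,x_2,x_3)\in[0,1]^3:\ x_1\in\{0,1,\tfrac12,\tfrac13,\dots\}\ \text{ or }\ x_2x_3=0\big\}.$$
It is not locally connected at $(0,1,1)$. The projections $p_1=(x_1,x_2)$ and $p_2=(x_1,x_3)$ map $K_0$ onto a square, and their fibres are points or segments. Together they separate the points of $K_0$.

Let $g:K\to K_0$ be monotone, with $K\subset X$ compact. Then $K$ is a continuum, and $p_1\circ g$ and $p_2\circ g$ are Peano maps. If $K$ had a core decomposition, both maps would be constant on its atoms, and so would $g$. Then $K_0$ would be a continuous image of the locally connected quotient continuum. It would therefore be locally connected, a contradiction. ∎

*Proof of Corollary C.* (1) The three-page book is a locally 2-connected continuum. By invariance of domain, it is not locally planar at any point of its spine. By Theorem B(2), it contains a continuum with no core decomposition. A polyhedron of dimension at least 3, or with an edge in at least three triangles, contains such a book.

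Suppose instead that the dimension is at most 2 and each edge lies in at most two triangles. After the vertices are removed, each component is an open arc or a surface, possibly with boundary. A continuum missing the vertices thus has a neighbourhood that embeds in a closed surface, and is not rich. A compact set contains only finitely many vertices, so Theorem A applies. This proves both equivalences.

(2) The end compactification $X$ is locally 2-connected, as in the proof of Lemma 6.1. A nonplanar end belongs to $N(X)$ by definition.

A planar end has a neighbourhood in the surface that is a connected planar subsurface with compact boundary. After capping the boundary circles, this subsurface is homeomorphic to the sphere minus a closed totally disconnected set [9]. Its end compactification is the sphere, so $X$ is locally planar at that end.

Hence $N(X)$ is exactly the set of nonplanar ends, and Theorem B applies. ∎

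**Remark.** Local 2-connectedness cannot be weakened to local connectedness in Theorem B(2). Attach a copy of $\mathsf K_5$ to $[0,1]$ at each rational point, with the copies disjoint and their diameters tending to zero. The result is a locally connected continuum $X$ with $N(X)=[0,1]$. It is Suslinian, so by Theorem A every compactum in it has a core decomposition.
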